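# Yajima's conjecture for superquadratic potentials: the radial case, convex polynomials, and a sharp counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kernel of $e^{-it(-\Delta+V)}$ has been conjectured to be nowhere smooth, in every dimension, when $V$ is superquadratic. We prove this for all radial potentials satisfying Yajima's hypotheses, including $|x|^m$ for every $m>2$. We also prove it for all polynomials whose leading form is convex and lies outside a null set. We then show that growth alone is not enough: there are smooth potentials $|x|^m+O(|x|^\beta)$ on the line whose kernel is $C^\infty$ at all nonzero times. They exist exactly when $\beta>(3m-2)/4$.

## 1. Introduction

Let $V$ be real, continuous and bounded below on $\mathbb R^d$. Let $E(t,x,y)$ be the distribution kernel of $e^{-itH}$, where $H=-\Delta+V$. We call $E$ *nowhere $C^k$* if it is not $C^k$ on any nonempty open subset of $\mathbb R^{1+2d}$.

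### Previous results

For smooth subquadratic potentials, $E$ is smooth for $t\ne0$ [Y]. In the same 1996 paper, Yajima proved that for $d=1$ the kernel is nowhere $C^1$ if $V$ is superquadratic, convex near infinity, and satisfies derivative estimates of type (1.1) below. He conjectured the same in higher dimensions (see [KNT]). Kapitanski and Rodnianski [KR] state the conjecture for $V=|x|^m$, $m>2$, $d>1$, and Taira [T] records the problem as unsolved.

The best result for $d>1$ that I know is due to Kato, Nakahashi and Tadano [KNT]. For radial potentials satisfying Yajima's hypotheses and $d\ge3$, they find at least one singular point on each set $\{t=t_0,\ |x|=r_1,\ |y|=r_2\}$. They leave open whether every point is singular.

The anisotropic Gabor wave front set of Rodino and Wahlberg [RW] is adapted to the operators $-\Delta+|x|^{2k}$. It propagates along the Hamilton flow for a critical fractional power of $H$ [CRW1]. The results for $H$ itself [CRW2] do not locate the singularities of $E$.

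### New results

**Theorem 1.** Let $d\ge2$ and $V(x)=v(|x|)$ with $v$ continuous. Suppose that for some $m>2$ and all large $r$ the function $v$ is $C^3$ and
$$rv'(r)\ge mv(r)>0,\qquad |v^{(j)}(r)|\le Cr^{-j}v(r)\quad(j\le3).\tag{1.1}$$
Then $E$ is nowhere $C^1$.

This proves the conjecture as stated in [KR] and settles the question left open in [KNT].

**Theorem 2.** Let $d\ge2$ and let $m\ge4$ be even. For Lebesgue almost every convex form $V_m$ of degree $m$, and every real polynomial $V$ with leading form $V_m$, the kernel $E$ is nowhere $C^1$.

The convex forms make up a cone with nonempty interior. No integrability of the classical flow is assumed.

For real $m>2$ put
$$\beta_0=\frac{3m-2}{4}<m.$$

**Theorem 3.** For every $m>2$ and $\beta>\beta_0$ there is a real even $V\in C^\infty(\mathbb R)$ with
$$V(x)=|x|^m+O(\langle x\rangle^\beta)$$
whose kernel $E$ is $C^\infty$ on $\{t\ne0\}$. By taking products, the same holds for $V(x_1)+\dots+V(x_d)$ on $\mathbb R^d$.

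**Theorem 4.** If $d=1$, $m>2$, and $V(x)=|x|^m+O(\langle x\rangle^{\beta_0})$ is continuous, then $E$ is nowhere $C^\infty$.

For example, no perturbation of $x^4$ of size $|x|^{5/2}$ makes $E$ smooth near any point, while a suitable perturbation of size $|x|^{5/2+\varepsilon}$ makes it smooth for all $t\neq0$.

The potentials of Theorem 3 do not satisfy Yajima's regularity hypotheses. For general nonradial potentials with symbol estimates, the conjecture remains open.

Notation is local to Section 2, Section 3, Sections 4–5, and Section 6.

## 2. Proof of Theorem 1

As in [Y, KNT], we test $E$ against oscillating functions. The new point is to use angular momenta comparable to the total momentum, chosen so that neighbouring channels add in phase.

Suppose $E$ is $C^1$ on an open set. Since $E(t,x,y)=E(t,y,x)$, we may assume that this set contains a point $(t_0,x_0,y_0)$ with $0<r_1=|x_0|<r_2=|y_0|$ and angle $\theta_0\in(0,\pi)$ between $x_0$ and $y_0$. By rotation invariance,
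$$F=(rr')^{\frac{d-1}2}(\sin\theta)^{\frac{d-2}2}E=\sum_{\nu\in\frac{d-2}2+\mathbb N_0}w_\nu(\theta)\sum_{\lambda\in\operatorname{spec}H_\nu}e^{-it\lambda}e_{\nu\lambda}(r)e_{\nu\lambda}(r')\tag{2.1}$$
is a $C^1$ function of $(t,r,r',\theta)$ near $(t_0,r_1,r_2,\theta_0)$. Here the $e_{\nu\lambda}$ are real normalized eigenfunctions of $H_\nu=-\partial_r^2+(\nu^2-\frac14)r^{-2}+v$.

Darboux's expansion of the zonal harmonics [Sz, §8.21] gives
$$w_\nu(\theta)=c_d\,\nu^{\frac{d-2}2}\operatorname{Re}\big(e^{i\nu\theta-i(d-2)\pi/4}s_\nu(\theta)\big),\tag{2.2}$$
where $c_d>0$ and $s_\nu=1+O(1/\nu)$ in $C^\infty(0,\pi)$.

Let $R\to\infty$ and $k=v(R)^{1/2}$. By (1.1), $cR^{m/2}\le k\le R^C$. Fix a compact interval $B\subset(0,r_1)$. For an impact parameter $b\in B$ put
$$\alpha(r)=\arccos(b/r),\qquad S(r)=k\int_b^r\sin\alpha(s)\,ds-\frac\pi4 .$$

**Lemma 2.1.** There are real numbers $\mathcal A_0$, $T\asymp R/k$ and $\sigma=O(1/R)$, depending on $R$ and continuously on $b$, such that the following holds uniformly for $b\in B$, $|\nu-bk|\le R^{1/2}$ and $|\lambda-k^2|\le kR^{-1/2}$.

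(i) The eigenvalues of $H_\nu$ are given by
$$\mathcal A_0+T(\lambda-k^2)+(\sigma-\tfrac\pi2)(\nu-bk)+O(1/k)\in\pi(\mathbb Z+\tfrac12),$$
with one eigenvalue for each value on the right.

(ii) Near $r_1$ and $r_2$,
$$e_{\nu\lambda}=A_{\nu\lambda}(\sin\alpha)^{-1/2}\big[\cos(S-(\nu-bk)\alpha)+o(1)\big],\qquad A_{\nu\lambda}^2\asymp1/R .$$

*Proof.* Multiply $v$ by a cutoff to obtain $\tilde v\in C^3$ which vanishes on a large interval containing $[0,10r_2]$ and equals $v$ near infinity. The eigenvalue equation is $w''+(f+g)w=0$, where
$$f=\lambda-\nu^2/r^2-\tilde v,\qquad g=O(r^{-2}).$$
By (1.1), $W(s)=\tilde v(Rs)/k^2$ satisfies $0\le W\le s^m$ on $[0,1]$. On $[\frac12,2]$ it is bounded in $C^3$, with $W'\ge c$. Thus $f$ has two simple zeros, $r_-\sim b$ and $r_+\sim R$.

Apply the Airy approximation at a simple turning point [O, Ch. 11, Theorem 3.1]. The large parameter is $k$ at $r_-$, and is $kR$ at $r_+$ in the variable $r/R$. Between these two regions, $f\asymp k^2$ and $f^{(j)}=O(k^2r^{-j})$. The Liouville–Green error there [O, Ch. 6] is therefore $O(\int dr/(kr^2))=O(1/k)$.

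Hence, in the region between, the solutions recessive at $0$ and at $\infty$ are multiples of
$$f^{-1/4}\Big[\cos\Big(\Big|\int_{r_\mp}^r\sqrt f\,\Big|-\frac\pi4\Big)+O(1/k)\Big],$$
with the corresponding formulas for their derivatives. They are $O(|f|^{-1/4})$ near their turning points and decay exponentially beyond them. This proves (ii). It also gives the quantization condition
$$\mathcal A+O(1/k)\in\pi(\mathbb Z+\tfrac12),\qquad \mathcal A(\lambda,\nu)=\int f_+^{1/2}dr .$$
Each value gives exactly one eigenvalue, by monotonicity of the Prüfer angles in $\lambda$.

To linearize, put $\tilde\lambda=\lambda/k^2$ and $\tilde\nu=\nu/(kR)$. Then
$$\frac{\mathcal A}{kR}=\int(\tilde\lambda-\tilde\nu^2s^{-2}-W)_+^{1/2}\,ds .$$
The part $s\ge\frac12$ is bounded in $C^2$ as a function of $(\tilde\lambda,\tilde\nu^2)$. If $W$ is omitted, the part $s\le\frac12$ equals
$$(\tilde\lambda/4-\tilde\nu^2)^{1/2}-\tilde\nu\arccos(2\tilde\nu\tilde\lambda^{-1/2}).$$
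Restoring $W$ adds a term that is bounded in $C^2$ and has $\tilde\nu$-derivative $O(\tilde\nu)$, because $\int_0^{1/2}Ws^{-2}ds\le C$.

Take $\mathcal A_0=\mathcal A$, $T=\partial_\lambda\mathcal A$ and $\sigma=\partial_\nu\mathcal A+\pi/2$, all at $(k^2,bk)$. The Taylor remainder is $O(kR\cdot k^{-2}R^{-1})=O(1/k)$. ∎

**Choice of the impact parameter.** Write $\alpha_i=\alpha(r_i)$. Fix a small $\varepsilon>0$, and choose $B$ so that $\alpha_1$ decreases from $\pi/2-\varepsilon$ to $\varepsilon$ on $B$.

The function $\Psi=\alpha_2+t_0\sigma/T$ is continuous on $B$. Follow $\Psi-\alpha_1$ from left to right, and then $\Psi+\alpha_1$ from right to left. This path has one jump, of size $2\varepsilon$, and its endpoints differ by $\pi-2\varepsilon$. It therefore comes within $\varepsilon$ of every class modulo $\pi$. So for each $R$ we can choose $b\in B$, a sign $\epsilon_1$, and $\theta_1$ with $|\theta_1-\theta_0|\le\varepsilon$ such that
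$$\theta_1+\epsilon_1\alpha_1+\alpha_2+t_0\sigma/T\in\pi\mathbb Z.\tag{2.3}$$
Put $\epsilon_2=1$. Choose a channel $\nu_0=bk+O(1)$ and an eigenvalue $\lambda_0=k^2+O(k/R)$ of $H_{\nu_0}$.

**The test function.** Let $\chi\in C_c^\infty$ be even with small support, $\hat\chi\ge0$ and $\hat\chi(0)=1$. For $l=1,2$ set
$$g_l=\chi(\alpha-\alpha_l)\,\alpha'(\sin\alpha)^{1/2}e^{i\epsilon_l(S-(\nu_0-bk)\alpha)},$$
and define
$$\mathcal I=\int F\,\chi(t-t_0)e^{it\lambda_0}\,\chi(\theta-\theta_1)e^{-i\nu_0\theta}g_1(r)g_2(r')\,dt\,d\theta\,dr\,dr'.$$
Integration by parts in $t$ gives $\mathcal I=O(k^{-2})$.

Now insert (2.1) and write $\nu=\nu_0+j$. The angular integral is $O(k^{(d-2)/2}\langle j\rangle^{-\infty})$. By Bessel's inequality, the terms outside the range of Lemma 2.1 contribute $O(R^{-\infty})$. Inside that range, $\sum_\lambda A_{\nu\lambda}^2\hat\chi(\lambda-\lambda_0)\le C/R$ for each $\nu$.

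By (2.2) and Lemma 2.1(ii), $\nu_0^{-(d-2)/2}\mathcal I$ is a fixed nonzero constant times
$$\sum_{j,\lambda}A_{\nu\lambda}^2\,\hat\chi(j)^3\,\hat\chi(\lambda-\lambda_0)\,e^{ij(\theta_1+\epsilon_1\alpha_1+\alpha_2)-it_0(\lambda-\lambda_0)}+o(1/R).$$
For fixed odd $j$, all eigenvalues satisfy $|\lambda-\lambda_0|\ge c/T\to\infty$. For fixed even $j$ the same is true with one exception, namely
$$\lambda-\lambda_0=-j\sigma/T+O(1/R).$$
By (2.3), the phase factor of this term is $1+o(1)$.

The sum is thus, up to $o(1/R)$, a sum of nonnegative terms. The term $j=0$, $\lambda=\lambda_0$ is at least $c/R$. Hence $|\mathcal I|\ge c/R$, which contradicts $\mathcal I=O(k^{-2})$. ∎

## 3. Proof of Theorem 2

Elliptic orbits are a known obstruction to smoothness of the kernel [T]. Here we find one that produces singularities at every point.

### 3.1. A stable orbit through the origin

Almost every convex form lies in the interior of the cone of convex forms, and is then positive away from $0$. Rotate so that its maximum on the unit sphere is at $e_1$ and, with $x=(x_1,x')$,
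$$V_m=vx_1^m+\frac{mv}2x_1^{m-2}\sum_{j\ge2}\mu_jx_j^2+(\text{terms of degree}\ge3\text{ in }x').\tag{3.1}$$
Convexity gives $\mu_j\ge0$, and maximality gives $\mu_j\le1$.

The $x_1$-axis carries a periodic orbit $\gamma$ of $|\xi|^2+V_m$ of energy $1$. Its transverse variational equations are
$$\ddot y+\mu_jQy=0,\qquad Q=2mv\,x_1(s)^{m-2}.$$
For the Hill equation $\ddot y+\mu Qy=0$, the lowest periodic eigenvalue is $0$. The functions $x_1$ and $\dot x_1$ are antiperiodic eigenfunctions with one zero per period of $Q$. So the first two antiperiodic eigenvalues are $1$ and $m-1$.

By Floquet theory [W], for $0<\mu<1$ the multipliers are $e^{\pm i\alpha(\mu)}$, where $\alpha:(0,1)\to(0,\pi)$ is a diffeomorphism. Therefore, outside a null set of coefficients in (3.1) with $\mu_j\in[0,1]$,
$$0<\mu_j<1,\qquad \pi,\alpha(\mu_2),\dots,\alpha(\mu_d)\ \text{ are rationally independent}.\tag{3.2}$$

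The forms (3.1) have codimension $d(d-1)/2=\dim O(d)$. Rotating them defines a smooth map between manifolds of equal dimension, and such a map preserves null sets. So (3.2) holds for almost every convex form. We assume it from now on.

### 3.2. Almost conserved actions

Rescale space by a small factor $\epsilon$, and set
$$p_\epsilon=|\xi|^2+\epsilon^mV(x/\epsilon),\qquad h=\epsilon^{1+m/2},\qquad P=p_\epsilon^w(x,hD).$$
Then $e^{-itH}$ becomes $e^{-isP/h}$, with $s=t\epsilon^{1-m/2}$. The symbol $p_\epsilon$ is polynomial in $\epsilon$. Let $\Phi_s$ be its flow.

Consider the return maps $\Pi$ on $\Sigma=\{x_1=0,\ \xi_1>0\}$, in the coordinates $(x',\xi')$, with $\epsilon$ and the energy as parameters. By (3.2), the finite-order Birkhoff normal form [A, App. 7] gives symplectic coordinates $\zeta_j\in\mathbb R^2$ such that $I_j=|\zeta_j|^2$ satisfies
$$I_j\circ\Pi-I_j=O(|\zeta|^{m+2}).$$
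These coordinates are centred at the fixed point and depend smoothly on the parameters.

Extend $I_j$ to a neighbourhood of $\gamma$ by interpolating smoothly between its values at successive crossings of $\Sigma$. As functions of $(x,\xi,\epsilon)$, the $I_j$ then vanish to second order on $\gamma\times\{0\}$, and the brackets $\{p_\epsilon,I_j\}$ vanish there to order $m+2$.

For $\epsilon=0$ the fixed point is $(x',\xi')=0$ at every energy. Put $(x',\xi')=\epsilon Z$ and let the energy be $1+O(\epsilon)$. As $\epsilon\to0$, the return map converges to a product of affine elliptic rotations of the planes $Z_j$, about some centre $Z^*$. Also $\epsilon^{-2}I_j\to q_j(Z_j-Z_j^*)$, where the $q_j$ are the invariant positive quadratic forms.

Suppose that $E$ is $C^1$ near $(t_0,x_0,y_0)$, and let $\Omega$ be a small ball about $x_0$. For large $c_j$, the torus
$$\mathbb T=\{q_j(Z_j-Z_j^*)=c_j,\ j=2,\dots,d\}$$
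has points above both $x_0'$ and $y_0'$. Choose $(y_0',\eta')\in\mathbb T$.

By (3.2), the rotation is minimal on $\mathbb T$. By compactness, every point near $\mathbb T$ comes above a prescribed neighbourhood of $x_0'$ within a bounded number of returns.

Take smooth compactly supported cutoffs with values in $[0,1]$, and put
$$a=a_0(x/\epsilon)\,a_1(\xi),\qquad b=\chi\big(\epsilon^{-1}(p_\epsilon-1),\epsilon^{-2}I_2,\dots,\epsilon^{-2}I_d\big).$$
Here $a_0$ is supported in $\Omega$ and equals $1$ near $x_0$. The cutoff $a_1$ is supported in $|\xi-e_1|<\frac12$ and equals $1$ near $e_1$. The cutoff $\chi$ has small support and equals $1$ near $(0,c_2,\dots,c_d)$. The symbol $b$ is supported within $O(\epsilon)$ of $\gamma$, and we extend it by zero.

When a trajectory from $\operatorname{supp}b$ crosses $\Sigma$, the variable $x_1/\epsilon$ sweeps any fixed interval in time $\asymp\epsilon$, while $x'/\epsilon$ changes by $O(\epsilon)$. Hence, for some fixed $T$ and $c>0$,
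$$\bar a:=\epsilon^{-1}\int_0^Ta\circ\Phi_s\,ds\ \ge\ cb.\tag{3.3}$$

### 3.3. Quantization

Let $\mathcal S$ be the class of symbols supported in a fixed compact set with $|\partial^\alpha q|\le C_\alpha\epsilon^{-|\alpha|}$. Then $b\in\mathcal S$ and $\{p_\epsilon,b\}\in\epsilon^m\mathcal S$. Also $a\circ\Phi_s\in\mathcal S$ for $0\le s\le T$. Finally $\bar a\in\mathcal S$, since every trajectory spends time $O(\epsilon)$ in $\operatorname{supp}a$ during $[0,T]$.

Since $h\epsilon^{-2}\to0$, the $L^2$ boundedness theorem and the sharp Gårding inequality apply to $\mathcal S$ [Z, Ch. 4]. The Weyl expansion of a commutator with $P$ is finite, and gives
$$\tfrac ih[P,q^w]=\{p_\epsilon,q\}^w+O_{L^2\to L^2}(h^2\epsilon^{-3}),\qquad q\in\mathcal S.\tag{3.4}$$
Note that $h^2\epsilon^{-3}=\epsilon^{m-1}$.

In the original variables take the initial state
$$f(y)\exp\big(i\epsilon^{-m/2}(y_1+\epsilon\eta'\cdot y')\big),$$
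where $f\in C_c^\infty$ is normalized and supported close to $y_0$. Let $u(s)$ be the rescaled solution. The symbol $b$ equals $1$ on a ball of radius $\asymp\epsilon$ about $(\epsilon y_0,(1,\epsilon\eta'))$, so $\langle b^wu(0),u(0)\rangle\to1$.

By (3.4), this expectation changes by only $O(\epsilon^{m/2})$ up to time $s_0=t_0\epsilon^{1-m/2}$. Applying (3.4) to $a\circ\Phi_s$, and then using (3.3), we get
$$\epsilon^{-1}\int_{s_0}^{s_0+T}\langle a^wu(s),u(s)\rangle\,ds=\langle\bar a^wu(s_0),u(s_0)\rangle+o(1)\ge c-o(1).$$

These values of $s$ correspond to times $t=t_0+o(1)$. As $E$ is $C^1$, one integration by parts in $y_1$ shows that the original solution is $O(\epsilon^{m/2})$ on $\Omega$ at such times. By pseudolocality of $a^w$, the left side above is $O(\epsilon^{m-1})$. This is a contradiction. ∎

## 4. A potential with smooth kernel

We prescribe a spectrum consisting of clusters of width $\lambda^{\delta}$ and internal spacing $\lambda^{-\delta}$. At bounded times such a cluster behaves like smooth continuous spectrum. The clusters are placed so that the average eigenvalue density is that of $|x|^m$. The main work, in Section 5, is to recover the potential pointwise.

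Put $p=\frac12+\frac1m<1$ and
$$N(\lambda)=\frac1\pi\int_0^\infty(\lambda-s^m)_+^{1/2}ds=c_m\lambda^p.$$
Fix $\varepsilon>0$ with $\beta_0+2\varepsilon<\min(\beta,m)$. Then fix $\delta>0$ sufficiently small in terms of $m$ and $\varepsilon$. Write $z=\lambda+i\tau$. Let $(\chi_l)_{l\ge0}$ be a smooth dyadic partition of unity on $[0,\infty)$.

We use two elementary facts repeatedly.

* **Herglotz bound.** If $F$ is a Herglotz function, then $|\log|F(z)/F(z')||$ is at most the hyperbolic distance from $z$ to $z'$.
* **Averaging.** If $F$ is holomorphic on a disc, then $\log|F|$ at the centre is at most its mean on the boundary, with equality if $F$ has no zeros. The mean of $\log(1+1/|\tau|)$ on a circle of radius $s\le1$ is at most $\log(C/s)$.

### 4.1. The spectrum

Put $\ell(\lambda)=\lambda^{1-p+3\delta}$, and call the intervals $[2^l,2^l+\ell(2^l)]$ *transitions*. For large $\lambda$ choose smooth functions
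$$n\asymp\lambda^{2\delta},\qquad w\asymp\lambda^{p-1-\delta},\qquad |n^{(k)}|/n+|w^{(k)}|/w\le C_k\ell^{-k},$$
which are constant between transitions, with $n$ an odd integer there.

Fix a large $\lambda_*$ and define $u$ by $u'=N'/n$ and $u(\lambda_*)=0$. A *period* is an interval on which $u$ increases by $1$. Its length is $\asymp\lambda^{-\delta}\ell$.

Let $h(v)=(1+e^{1/v-1/(1-v)})^{-1}$ on $(0,1)$, extended by $0$ on the left and by $1$ on the right. For a large odd integer $n$ put $\bar n=(n+3)/2$ and
$$h_n(v)=\lfloor\bar nv\rfloor-\lfloor\bar nv-h(v)\rfloor .$$
This is the pulse-width modulation of $h$, familiar from signal processing. It takes the values $0$ and $1$, equals $h$ outside $(0,1)$, and has exactly $n$ jumps. The jumps are at least $e^{-Cn}$ apart, and those near $v=\frac12$ are at least $c/n$ apart.

On $\{j/2\le u<(j+1)/2\}$, for $j=0,1,\dots$, put $v=(u-j/2)/w$. Let $n_j$ be an odd integer nearest to the value of $n$ at the left endpoint. Define
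$$(\xi^0,\xi)=\begin{cases}\big(h(v),\,h_{n_j}(v)\big),&j\text{ even},\\ \big(1-h(v),\,1-h_{n_j}(v)\big),&j\text{ odd},\end{cases}$$
and set $\xi^0=\xi=0$ below $\lambda_*$. Then $v'\asymp\lambda^{-\delta}$ and $|\partial^k\xi^0|\le C_k\lambda^{-\delta k}$.

Call the upward jumps $\lambda_1<\lambda_2<\cdots$ of $\xi$ *nodes*. For a node $\mu$, let $s(\mu)$ be the minimum of $1$ and the distance to the nearest other jump.

Away from transitions, $\xi$ is a $1$-periodic function of $u=N/n+\text{const}$, with mean $\frac12$ and $n$ nodes per period. A transition meets $O(\lambda^\delta)$ periods. Consequently
$$N(\lambda_j)=j+O(\lambda_j^{3\delta}),\qquad s(\mu)\ge\exp(-C\mu^{2\delta}).\tag{4.1}$$
Every period contains a node with $s(\mu)\ge1/\mu$. We call such nodes *good*.

**Lemma 4.1.** Let $f$ be supported in $[\Lambda/4,4\Lambda]$.

(a) If $|f^{(k)}|\le C_k$ for all $k$, then $\int(\xi-\xi^0)f=O(\Lambda^{-\infty})$.

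(b) If $|f^{(k)}|\le C_k\ell(\Lambda)^{-k}$ for all $k$, then $\int(\xi-\frac12)f=O(\Lambda^{-\infty})$.

*Proof.* (a) On each cluster $0\le v\le1$ use $v$ as the variable, and insert a fixed cutoff equal to $1$ on $[0,1]$. We have
$$h_n-h=\big(\{\bar nv-h\}-\tfrac12\big)-\big(\{\bar nv\}-\tfrac12\big),$$
where the sawtooth $\{\cdot\}-\frac12$ is periodic with mean zero. The $k$th derivative of $f\,d\lambda/dv$ is $O(\Lambda^{(k+1)\delta})$. So each integration by parts gains $\Lambda^\delta/\bar n\asymp\Lambda^{-\delta}$.

(b) By (a), we may replace $\xi$ by $\xi^0$. Its Fourier expansion in $u$ is
$$\xi^0-\frac12=\sum_{q\text{ odd}}\frac{\widehat{h'}(2\pi qw)}{\pi iq}\,e^{2\pi iqu}.$$
The numerators have $k$th derivatives $O(\ell^{-k})$, uniformly in $q$. Each integration by parts gains $(|q|u'\ell)^{-1}\asymp|q|^{-1}\Lambda^{-\delta}$. ∎

### 4.2. The potential

Define
$$M(z)=(-z)^{-1/2}\exp\sum_l\int_0^\infty\chi_l(\mu)\frac{\xi(\mu)-\frac12}{\mu-z}\,d\mu .$$
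The series converges by Lemma 4.1(b). The function $M$ is a meromorphic Herglotz function with boundary argument $\pi\xi$. Its poles are the nodes, and its zeros are the downward jumps.

Let $z=-\kappa^2$ with $\operatorname{Re}\kappa\ge1$. Then $|\mu-z|\ge\max(1,\sqrt\mu)$. Expand $(\mu-z)^{-1}$ with remainder $\mu^Jz^{-J}(\mu-z)^{-1}$, and apply Lemma 4.1(b), noting that $\ell(\mu)\le\sqrt\mu$. This gives the uniform expansion
$$M(-\kappa^2)\sim\kappa^{-1}(1+a_1\kappa^{-2}+a_2\kappa^{-4}+\cdots),\qquad\operatorname{Re}\kappa\ge1.\tag{4.2}$$

In particular $M(z)=\int(\mu-z)^{-1}d\rho(\mu)$, where $\rho$ has positive masses $\rho_\mu$ at the nodes. Averaging $\log|(\mu-z)M(z)|$ over the circle of radius $s(\mu)/2$ about $\mu$ gives
$$\rho_\mu\ge(s(\mu)/\mu)^C.\tag{4.3}$$

We use the Gelfand–Levitan theorem in the following form [M, Ch. 2, §3]. Suppose that:

* no nonzero cosine transform $\int_0^ag(s)\cos(s\sqrt\lambda)\,ds$, with $g\in L^2$, vanishes $\rho$-almost everywhere;
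* $\Phi(s)=\int\lambda^{-1}(1-\cos s\sqrt\lambda)\,d\rho$ belongs to $C^\infty[0,\infty)$, with $\Phi'(0)=1$ and $\Phi''(0)=0$.

Then $\rho$ is the Neumann spectral measure of $-\partial_x^2+V$ for a real $V\in C^\infty[0,\infty)$.

The first condition holds because a nonzero cosine transform has $O(\sqrt\lambda)$ zeros below $\lambda$, whereas $p>\frac12$. The Laplace transform of $\Phi$ is $M(-\kappa^2)/\kappa$, so the second follows from (4.2) by Laplace inversion. This defines $V$. The operator is nonnegative, and hence limit point at infinity.

Let $\phi$ and $\theta$ solve $-y''+Vy=zy$ with Cauchy data $(1,0)$ and $(0,1)$ at $0$. The Weyl solution is $\psi=M\phi-\theta$. Along nonreal rays it has the classical expansion [DL]
$$\frac{\psi'}\psi\sim-\kappa+\sum_{j\ge0}c_j\kappa^{-j-1},\qquad c_0=-\frac V2,\qquad 2c_{j+1}=c_j'+\sum_{i+k=j-1}c_ic_k .\tag{4.4}$$
At $x=0$ the left side is $-1/M$. So (4.2) gives $c_j(0)=0$ for odd $j$.

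For odd $j$, the coefficient $c_j$ is $-2^{-j-1}V^{(j)}$ plus products that each contain a lower odd derivative of $V$. By induction, all odd derivatives of $V$ vanish at $0$. Thus $V$ extends to a smooth even function on $\mathbb R$.

### 4.3. Smoothness of the kernel

For $x\le y$ the resolvent kernel on the whole line is
$$\mathcal G(z;x,y)=\frac{(M\phi+\theta)(x)\,(M\phi-\theta)(y)}{2M}.$$
For $k\ge1$,
$$\partial_z^k\log M=k!\int\xi(\mu)(\mu-z)^{-k-1}d\mu.$$
Take $z=\lambda+i$ with $\lambda\to+\infty$, and split this integral with a smooth cutoff $\chi$ at $|\mu-\lambda|\asymp\lambda^\delta$. The outer part is $O(\lambda^{-\delta k})$. In the inner part, Lemma 4.1(a) lets us replace $\xi$ by $\xi^0$. Integration by parts then gives
$$\int(\chi\xi^0)^{(k)}(\mu)\,(\mu-z)^{-1}d\mu=O(\lambda^{-\delta k}\log\lambda).$$

By Cauchy's estimates, the $k$th $\lambda$-derivatives of $\phi$ and $\theta$ are $O(\lambda^{-k/2})$, locally uniformly in $x$. Hence
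$$|\partial_\lambda^k\mathcal G(\lambda+i;x,y)|\le C_k\langle\lambda\rangle^{C-\delta k/2}$$
locally uniformly in $(x,y)$. This also holds as $\lambda\to-\infty$, since $\mathcal G$ is bounded and holomorphic for $\operatorname{Re}z\le-1$.

Now $\mathcal G(\lambda+i)=i\int_0^\infty e^{it\lambda}e^{-t}E(t)\,dt$. Fourier inversion and integration by parts show that every $\partial_t^jE$ is continuous for $t>0$. The equation
$$(\partial_x^2+\partial_y^2)E=(V(x)+V(y)-2i\partial_t)E$$
and elliptic regularity give smoothness in all variables. Negative times follow by conjugation.

## 5. The size of the potential

To finish the proof of Theorem 3, we show that $V(x)=x^m+O(x^{\beta_0+2\varepsilon})$. Throughout, $x$ is large and constants are independent of $x$ unless indicated. Put
$$X=x^m,\qquad \frac1b=\frac1m-4\delta,\qquad L=\log(x+|z|+1/|\tau|),$$
$$G(z)=\phi(x,z)\psi(x,z)=\sum_\mu\frac{\rho_\mu\phi(x,\mu)^2}{\mu-z},\qquad r(z)=\frac{\psi(x,z)}{\phi(x,z)}.$$

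Let $\xi_x(\lambda)=\pi^{-1}\arg G(\lambda+i0)$. Following Gesztesy and Simon [GS], we recover $V(x)$ as a regularized integral of $1-2\xi_x$. We will show that $\xi_x$ essentially vanishes below $X$ and has local mean $\frac12$ above $X$.

### 5.1. Bounds for $r$

For $\gamma\in\{m,b\}$ put
$$N_{\gamma,x}(\lambda)=\frac1\pi\int_0^x(\lambda-s^\gamma)_+^{1/2}ds,\qquad U_\gamma(z)=\operatorname{Re}\int_0^x\sqrt{s^\gamma-z}\,ds .$$
Direct calculation gives
$$U_\gamma(z)-U_\gamma(-1)=\int\log\Big|\frac{\mu-z}{\mu+1}\Big|\,dN_{\gamma,x}(\mu),$$
$$|\nabla U_\gamma|\le C|z|^{\frac1\gamma-\frac12},\qquad N_{\gamma,x}'\le C\min\big(\lambda^{\frac1\gamma-\frac12},\,x\lambda^{-\frac12}\big).\tag{5.1}$$
Also $U_\gamma=0$ on $[x^\gamma,\infty)$, and $U_\gamma(z)\ge x|\operatorname{Im}\sqrt z|$.

**Lemma 5.1.** Let $1\le D\le x$. Let $Z$ be a set of nodes whose counting function differs from $N_{\gamma,x}$ by at most $D$, and suppose $s(\mu)\ge(x\mu)^{-D}$ on $Z$. Then for $\tau>0$,
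$$\log|r|\ge-2U_\gamma-CD^2L.$$
If moreover $U_\gamma\le D$ at every node outside $Z$, then
$$\log|r|\le-2U_\gamma+CDL.$$

*Proof.* Taking imaginary parts in $1/G=\phi'/\phi-\psi'/\psi$ gives
$$\tau\int_x^\infty|\psi|^2\le|r|\le\Big(\tau\int_0^x|\phi|^2\Big)^{-1}.\tag{5.2}$$
We bound both integrals from below. Set
$$P(z)=e^{U_\gamma(-1)}\prod_{\mu\in Z}\frac{\mu-z}{\mu+1}.$$
Integrating by parts against the difference of the two counting functions gives
$$\big|\log|P|-U_\gamma\big|\le CDL.\tag{5.3}$$

*Upper bound for $r$.* Let $f$ be $P$ divided by $\prod(z-\mu)$, the product being over the first $\lceil C_1D\rceil$ points of $Z\cap[x^\gamma,\infty)$. These points are at most $x^C$. For large $C_1$, averaging (5.3) over unit circles gives
$$|f(\lambda)|\le x^{CD}e^{U_\gamma(\lambda)}(1+\lambda)^{-1},\qquad\lambda\ge0.$$
At each node, either $f=0$ or $U_\gamma\le D$. Hence $\|f\|_{L^2(\rho)}\le x^{CD}$.

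The function $k\mapsto f(k^2)$ has exponential type at most $x$ and lies in $L^2(\mathbb R)$. The Paley–Wiener theorem and the transformation operators [M] give $f(z)=\int_0^xg(s)\phi(s,z)\,ds$, with $\|g\|_2=\|f\|_{L^2(\rho)}$. Thus
$$\int_0^x|\phi|^2\ge\frac{|f(z)|^2}{\|f\|_{L^2(\rho)}^2}\ge e^{2U_\gamma-CDL}.\tag{5.4}$$

*Lower bound for $r$.* Let $Q$ be $P$ multiplied by $\prod(z-\mu')$, over $\lceil C_1D^2\rceil$ good nodes $\mu'\le x^C$ outside $Z$. Such nodes exist because there are at least $c\lambda^{p-2\delta}$ good nodes below a large $\lambda$, and $p-2\delta>\frac12$.

At a zero $\mu$ of $Q$, average $\log|Q(z)/(z-\mu)|$ over the circle of radius $s(\mu)/2$. By (5.3) and (4.3), for large $C_1$,
$$\rho_\mu|Q'(\mu)|^2\ge x^{-CD^2}\mu^2.$$
Define $g(\mu)=1/(\rho_\mu Q'(\mu))$ at the zeros of $Q$, and $g=0$ at the other nodes. Then $\|g\|_{L^2(\rho)}\le x^{CD^2}$.

Choose circles $|z|=R_j\to\infty$ at distance at least $2$ from the nodes. Averaging shows that $|Q|\ge|z|^2e^{U_\gamma}$ on them. For $s\le x$ we have $|\phi(s,z)|\le C_xe^{U_\gamma}$. The residue theorem therefore gives
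$$\sum_{Q(\mu)=0}\frac{\phi(s,\mu)}{Q'(\mu)}=0\quad(0\le s\le x),\qquad\sum_{Q(\mu)=0}\frac1{Q'(\mu)(z-\mu)}=\frac1{Q(z)}.$$
By the first identity, the inverse spectral transform of $g$ vanishes on $[0,x]$. The spectral transform of $\psi(\cdot,z)$ is $(\mu-z)^{-1}$. So the second identity and Parseval's formula give
$$|Q(z)|^{-2}\le\|g\|_{L^2(\rho)}^2\int_x^\infty|\psi|^2.$$
Now apply (5.2) and (5.3). ∎

**Proposition 5.2.** For $\tau>0$,
$$\big|\log|r|+2U_m\big|\le CX^{6\delta}L,\tag{5.5}$$
$$-2U_b-CL\le\log|r|\le-2x\operatorname{Im}\sqrt z+CL.\tag{5.6}$$

*Proof.* Define $\mu_i^0$ by $N_{\gamma,x}(\mu_i^0)=i$, for $i\ge1$.

First let $\gamma=m$. If $\mu_i^0\le x^b$, set $\mu_i=\lambda_{\lfloor N(\mu_i^0)\rfloor}$. Otherwise let $\mu_i$ be a good node nearest to $\mu_i^0$. In both cases $|\mu_i-\mu_i^0|\le C\ell(\mu_i^0)$.

These nodes are distinct. In the first range this holds because $N-N_{m,x}$ is nondecreasing. From the junction onwards it holds because consecutive $\mu_i^0$ are at least $c\lambda^{1/2-1/b}=c\lambda^\delta\ell$ apart.

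By (5.1),
$$|N_{m,x}(\mu_i)-i|\le C\mu_i^{3\delta}\min(1,x\mu_i^{-1/m})\le CX^{3\delta}.$$
Moreover $\mu_i=\lambda_i$ for $i\le N(X)$. So an omitted node $\mu\le X$ satisfies
$$U_m(\mu)\le C(N(X)-N(\mu))\le CX^{3\delta}.$$
By (4.1), Lemma 5.1 applies with $D=CX^{3\delta}$, and this proves (5.5).

For $\gamma=b$, all spacings of the $\mu_i^0$ are at least $c\lambda^\delta\ell$. Discard a bounded number of initial points and replace the others by nearest good nodes. Lemma 5.1 with $D=O(1)$ gives the lower bound in (5.6). For the upper bound, use (5.2) and the first inequality of (5.4) with $f(z)=(1-\cos x\sqrt z)/z$. ∎

### 5.2. A reflection lemma

For an interval $I$, let $jI$ be the concentric interval $j$ times as long. Call $f$ *adapted* to $I$ if it is supported in $I$ and $|f^{(k)}|\le C_k|I|^{-k}$ for all $k$.

**Lemma 5.3.** Let $\Lambda$ be large, $B\ge1$, $1\le\tau_0\le\eta=|I|\le\Lambda$, and $\eta/\tau_0\ge B\Lambda^\delta$. Let $\tilde G$ be holomorphic near $3I+i[-\tau_0,\tau_0]$ and purely imaginary on $3I$. Assume that over $3I$,
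$$|\tilde G/G-1|\le\Lambda^{-6}\quad(\tau=\tau_0),\qquad|\tilde G/G|\le(\Lambda+1/\tau)^B\quad(0<\tau\le\tau_0).$$
Then $\int f(\xi_x-\frac12)=O(\Lambda^{-1})$ for every $f$ adapted to $I$.

*Proof.* Divide $G$ and $\tilde G$ by a positive constant so that $|G|=1$ at height $\eta$ above the centre of $I$. The Herglotz bound gives $c\tau/\eta\le|G|\le C\eta/\tau$. By reflection and averaging, $|\tilde G|\le\Lambda^{CB}$ on the rectangle over $2I$.

Put $G_1=\tilde G+i\Lambda^{-4}$. On the top side, $G_1/G=1+O(\Lambda^{-3})$ and $\operatorname{Im}G_1\ge\Lambda^{-4}/2$. By reflection, the last inequality also holds on the bottom side.

Seen from points over $I$, the vertical sides have harmonic measure $O(e^{-c\eta/\tau_0})$. Hence $\operatorname{Im}G_1\ge\Lambda^{-4}/4$ on the whole rectangle over $I$.

On the upper half of that rectangle, $Y=\log G-\log G_1$ is holomorphic and $O(B\log(\Lambda+1/\tau))$. It is $O(\Lambda^{-3})$ on the top side, and $\operatorname{Im}Y(\lambda+i0)=\pi(\xi_x-\frac12)$.

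Apply Stokes' formula to $Y\sum_{j\le k}f^{(j)}(\lambda)(i\tau)^j/j!$. The top side contributes $O(\eta\Lambda^{-3})$. The area term is $O(B\Lambda^2(\tau_0/\eta)^k)$, which is negligible for large $k$. ∎

### 5.3. High energies and the trace formula

Let $\Lambda\ge\Lambda_*:=8x^b$. Take $\chi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac13,3]$, and set
$$e(z)=\int\chi(\mu/\Lambda)\frac{\xi(\mu)-\frac12}{\mu-z}\,d\mu,\qquad a=-iM\exp(-e).$$
By reflection, $a$ continues holomorphically across $(\Lambda/3,3\Lambda)$ and is positive there. So $\tilde G=i(\theta^2+a^2\phi^2)/(2a)$, with $\theta$ and $\phi$ evaluated at $x$, is purely imaginary on that interval. Substituting $\theta=M\phi-\psi$ gives
$$\frac{\tilde G}G=\exp(e)+\frac{ia}{2r}\big(1-\exp(2e)\big)+\frac{ir}{2a}.$$

Take $\tau_0=Kx^{-1}\sqrt\Lambda\log\Lambda$, where $K$ is a large constant. Then $\tau_0\ge\ell(\Lambda)$, so $e=O(\Lambda^{-\infty})$ at height $\tau_0$ by Lemma 4.1(b). At that height, (5.6) gives
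$$\Lambda^{-C-CK}\le|r|\le\Lambda^{C-cK}.$$
For $0<\tau\le\tau_0$, the quantities $e$, $\log|a|$ and $\log|r|$ are all $O(L)$.

Lemma 5.3 therefore applies, with $B=O(1)$, to intervals of length $\Lambda/20$. We obtain
$$\int f(\xi_x-\tfrac12)=O(\Lambda^{-1})\tag{5.7}$$
whenever $\operatorname{supp}f\subset[\Lambda/2,2\Lambda]$ and $|f^{(k)}|\le C_k\Lambda^{-k}$.

The exponential representation of $G$ now reads
$$\log(2\sqrt{-z}\,G)=\text{const}+\sum_l\int_0^\infty\chi_l(\mu)\frac{\xi_x(\mu)-\frac12}{\mu-z}\,d\mu .$$
By (4.4) and its analogue for $\phi'/\phi$, the left side is $V(x)/(2z)+o(1/|z|)$ as $z\to i\infty$. The estimate (5.7) applies uniformly to $\chi_l(\mu)z/(\mu-z)$ for imaginary $z$. So the constant vanishes, and dominated convergence gives
$$V(x)=\sum_l\int\chi_l(1-2\xi_x)=\int_0^\infty\chi_*(1-2\xi_x)+O(1),\qquad\chi_*=\sum_{2^l<\Lambda_*}\chi_l.\tag{5.8}$$

From now on, $\tau_0=x^{\beta_0}$ and $\eta=x^{\beta_0+\varepsilon}$.

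### 5.4. Energies below $X-\eta$

Let $\mu\le X-\eta$ be a node. Then $U_m(\mu)\ge cx\eta^{3/2}/X\ge cx^{(m+2)/8}$.

We have $\psi^2=rG$, and the residue of $\psi$ at $\mu$ is $-\rho_\mu\phi(x,\mu)$. Average over the circle of radius $s(\mu)/2$, using (5.5), (4.1), (4.3) and the Herglotz bound for $G$. This gives
$$\rho_\mu\phi(x,\mu)^2\le|G(i)|\exp\big(-2U_m(\mu)+CX^{8\delta}\big)=|G(i)|\,O(x^{-\infty}).$$

Since $|G(i)|\le\sum_\mu\rho_\mu\phi(x,\mu)^2/\mu$, the nodes above $X-\eta$ contribute at least $|G(i)|/2$ to $G(\lambda)$ when $0\le\lambda\le X-\eta$. Thus $G(\lambda)>0$ there, unless $\lambda$ is within $X^{-2}$ of a node. Hence
$$\int_0^{X-\eta}\xi_x=O(1).\tag{5.9}$$

### 5.5. Intermediate energies

Write $N_x=N_{m,x}$. It extends holomorphically to $\operatorname{Re}z>X$, and there $U_m=\pi\operatorname{Im}N_x$ for $\tau>0$.

Between transitions, the function $\omega=N_x'/u'$ lies in $(0,n)$ and satisfies
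$$u'\omega'=-\frac\Gamma{2\pi m},\qquad\Gamma=\frac{x}{\lambda\sqrt{\lambda-X}}.\tag{5.10}$$

Cover $\operatorname{supp}\chi_*$ by intervals $I$ of length $\eta$, with bounded overlap and an adapted partition of unity. Call $I$ *regular* if $5I$ lies in $(X,\infty)$, meets no transition, and contains no point where $\omega$ is an integer.

There are $O(\log x)$ transitions in this range, and $\omega$ is monotone between them. So only $O(x^\varepsilon)$ of the intervals that meet $[X-\eta,\infty)$ are not regular.

Let $I$ be regular, and let $q$ be the integer with $q<\omega<q+1$ on $5I$. Then $0\le q<n$. Put
$$F_1=N_x-qu,\qquad F_2=(q+1)u-N_x.$$
By (5.10), $F_j'\ge c\eta\Gamma$ on $3I$. On the rectangle over $3I$,
$$|F_j'''|\le Cx\lambda^{-1}(\lambda-X)^{-3/2}+C\lambda^{p-3}\le C\Gamma/\eta.$$
Since $\tau_0/\eta\to0$, Taylor's formula gives
$$\operatorname{Im}F_j\ge c\eta\Gamma\tau\quad(0<\tau\le\tau_0),\qquad\eta\Gamma\tau_0\ge cx^{\varepsilon-3(b-m)/2}\ge x^{\varepsilon/2}.\tag{5.11}$$
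This is the step that uses the relation $2\beta_0+1=3m/2$.

**The periodic model.** Put $\zeta=e^{2\pi iu(z)}$. Let $\xi^{\rm per}$ be the $1$-periodic function with $\xi=\xi^{\rm per}(u)$ near $3I$. Define
$$F(\zeta)=\exp\Big(i\pi\int_0^1\frac{e^{2\pi is}+\zeta}{e^{2\pi is}-\zeta}\big(\xi^{\rm per}(s)-\tfrac12\big)\,ds\Big)=\int\frac{\sigma+\zeta}{\sigma-\zeta}\,d\nu(\sigma).$$
Here $\nu$ is a probability measure with $n$ atoms on the unit circle. The zeros and poles of $F$ are at least $e^{-Cn}$ apart. The argument for (4.3) shows that each atom has mass at least $e^{-Cn}$.

The functions $M$ and $iF(\zeta)$ have the same boundary argument near $3I$. So $a=M/(iF(\zeta))$ continues across $3I$ and is positive there. The Herglotz bound gives $|\log|a||\le CL$.

Let $A$ be the orthonormal polynomial of degree $q$ for $\nu$, with leading coefficient $\varkappa>0$. By Lagrange interpolation at the atoms, its coefficients are at most $e^{Cn^2}$. Put
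$$R(\zeta)=2\int\frac{A(\sigma)}{1-\zeta\bar\sigma}\,d\nu(\sigma).$$
Then $R-FA$ is a polynomial. Consequently
$$\Theta=ia\phi R-\psi A=ia\phi(R-FA)+\theta A$$
is holomorphic in $z$ on the rectangle over $3I$.

Write $g^\#(z)=\overline{g(\bar z)}$, and set $\tilde G=i\Theta\Theta^\#/(2a)$. This function is purely imaginary on $3I$, and
$$\frac{\tilde G}G=\frac12RA^\#-\frac12AR^\#+\frac{ia}{2r}RR^\#+\frac{ir}{2a}AA^\#.$$
For $|\zeta|<1$, orthogonality gives
$$R=2\varkappa^{-1}\zeta^q+O(\zeta^{q+1}),\qquad R^\#=O(\zeta),\qquad A^\#=\zeta^{-q}(\varkappa+O(\zeta)),$$
with $\varkappa\ge1$ and implied constants at most $e^{Cn^2}/(1-|\zeta|)$.

Since $n^2\le CX^{6\delta}$, the estimate (5.5) yields
$$\Big|\frac{\tilde G}G-1\Big|\le e^{CX^{6\delta}L}\Big(|\zeta|+\frac{|\zeta|^{q+1}}{|r|}+\frac{|r|}{|\zeta|^q}\Big)\le e^{C'X^{6\delta}L}\sum_{j=1,2}e^{-2\pi\operatorname{Im}F_j}.$$
By (5.11), Lemma 5.3 applies with $\Lambda=X$ and $B=CX^{6\delta}$.

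Each regular interval thus contributes $O(1/X)$ to (5.8), and together they contribute $O(1)$. The other intervals meeting $[X-\eta,\infty)$ contribute $O(x^\varepsilon\eta)$. By (5.9), the remaining ones contribute $X+O(\eta)$. Therefore
$$V(x)=x^m+O(x^{\beta_0+2\varepsilon}),$$
and Theorem 3 is proved. ∎

## 6. Proof of Theorem 4

After adding a constant, we may assume $V\ge1$. Write $V=|x|^m+W$, $p=\frac12+\frac1m$ and $z=\lambda+i\tau$. Let $e_j$ be real orthonormal eigenfunctions with eigenvalues $\lambda_j$, and let $\mathcal G$ be the resolvent kernel. By min–max, there are $O(\Lambda^p)$ eigenvalues below $2\Lambda$.

Suppose $E$ is smooth near $(t_0,x_0,y_0)$. Fix a large $K$ and let $\Lambda\to\infty$. The constants $c,C$ below do not depend on $K$.

Partition $[4\Lambda/3,5\Lambda/3]$ into equal intervals $J$ of length $\asymp K\Lambda^{1-p}\log\Lambda$. At least half of them contain at most $CK\log\Lambda$ eigenvalues. Call these *sparse*.

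**Step 1: sparse intervals carry negligible local mass.** Put $a_j=e_j(0)-ie_j'(0)/\sqrt{\lambda_j}$. On compact sets,
$$e_j(s)=\operatorname{Re}\big(a_je^{is\sqrt{\lambda_j}}\big)+O(|a_j|\lambda_j^{-1/2}).$$

Let $k^2$ be the centre of a sparse interval $J$. Test $E$ in $(x,y)$ against $\chi_1(x)\chi_2(y)e^{-ik(x-y)}$, where $\chi_1$ and $\chi_2$ are smooth, have integral $1$, and are supported near $x_0$ and $y_0$.

The result is a sum $\sum b_je^{-it\lambda_j}$ that is uniformly bounded, and is $O(\Lambda^{-\infty})$ near $t_0$. Since $|J|=o(\sqrt\Lambda)$, we have $b_j=(\frac14+o(1))|a_j|^2$ for $\lambda_j\in J$.

Let $f\ge0$ be a smooth cutoff adapted to $J$ and equal to $1$ on $\frac12J$. Convolution in $t$ shows that $\sum f(\lambda_j)b_je^{-it\lambda_j}=O(\Lambda^{-\infty})$ on a fixed interval about $t_0$.

Turán's lemma [N] states that an exponential sum $S$ with $n$ real frequencies satisfies
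$$\sup_{I'}|S|\le(C|I'|/|I|)^{n-1}\sup_I|S|$$
for intervals $I\subset I'$. Here $n\le CK\log\Lambda$. Evaluating at $t=0$ gives
$$\sum_{\lambda_j\in\frac12J}|a_j|^2=O(\Lambda^{-\infty}).\tag{6.1}$$

**Step 2: a resolvent entry is small at many energies.** Put $x=\Lambda^{1/m}/4$ and $g(z)=\mathcal G(z;0,x)$. The Combes–Thomas estimate, obtained by conjugating $H$ with the weight $e^{c|\tau|s/\sqrt\Lambda}$, gives
$$|g(z)|\le C\Lambda|\tau|^{-1}\exp(-c|\tau|\Lambda^{p-1}),\qquad|z|\le4\Lambda.\tag{6.2}$$

By (6.1), the polar terms of $g$ with poles in $\frac12J$ sum to $O(\Lambda^{-\infty}/|\tau|)$. Subtract them, and average the logarithm of the remainder over circles of radius $|J|/8$. This gives
$$\log|g(\lambda+i)|\le(C-cK)\log\Lambda,\qquad\lambda\in\tfrac18J.\tag{6.3}$$
As $J$ runs over the sparse intervals, these $\lambda$ fill a set of measure at least $c\Lambda$.

**Step 3: this cannot hold on average.** We use harmonic measure in a triangle, a device from the theory of square-integrable perturbations [K]. Let $\Delta$ be the triangle above the base $[\Lambda,2\Lambda]+i$ with base angles $\pi/4$. Put $\kappa=\sqrt{s^m-z}$, and consider the harmonic function
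$$u(z)=\log|g(z)|+\operatorname{Re}\int_0^x\Big(\kappa+\frac W{2\kappa}\Big)ds .$$
The integral is purely imaginary for real $z\in[\Lambda,2\Lambda]$, and its derivative is $O(\Lambda^{p-1})$. Hence
$$u=\log|g|+O(\tau\Lambda^{p-1})\quad\text{on }\Delta.\tag{6.4}$$

Let $\mu$ be the logarithmic derivative of the solution that is square integrable at $+\infty$. On $[0,2x]$ we have $\operatorname{Im}\mu>0$, $-\operatorname{Im}\kappa\asymp|\kappa|\asymp\sqrt\Lambda$ and $\operatorname{Re}\kappa\ge c\tau/\sqrt\Lambda$. So $q=(\mu+\kappa)/(\mu-\kappa)$ is bounded. The Riccati equation gives
$$q'=2\kappa q+\frac{2\kappa'\mu-2\kappa W}{(\mu-\kappa)^2}=2\kappa q+O(x^{\beta_0}\Lambda^{-1/2}).$$
Integrating backwards from $2x$, we get $|q|\le Cx^{\beta_0}/\tau$ on $[0,x]$.

Suppose $\tau\ge C_1x^{\beta_0}$ with $C_1$ large. Then $v=\mu+\kappa$ satisfies $|v|\le C\sqrt\Lambda\,x^{\beta_0}/\tau$. The Riccati equation also gives
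$$u=\log|\mathcal G(z;0,0)|+\operatorname{Re}\int_0^x\frac{v'-\kappa'+v^2}{2\kappa}\,ds .$$
The first term is $O(\log\Lambda)$ by the Herglotz bound. The terms with $v'$ and $\kappa'$ are $O(1)$, the former after integration by parts. Since $x^{1+2\beta_0}\asymp\Lambda^{3/2}$, we conclude that
$$|u|\le C\log\Lambda+C(\Lambda/\tau)^2\qquad(\tau\ge C_1x^{\beta_0}).\tag{6.5}$$

For smaller $\tau$ we have $\tau\Lambda^{p-1}\le Cx^{(m+2)/4}\le C\Lambda/\tau$. So by (6.2) and (6.4), the right side of (6.5) bounds $u$ from above on all of $\Delta$.

Let $z_*$ be the centroid of $\Delta$. By (6.5), $u(z_*)\ge-C\log\Lambda$.

On the slanted sides, harmonic measure from $z_*$ has density $O(\tau^3/\Lambda^4)$. These sides therefore contribute at most $C\log\Lambda$ to $u(z_*)$. On the base, $u\le C\log\Lambda$, and (6.3) holds on a set of harmonic measure at least $c$. Hence
$$u(z_*)\le(C-cK)\log\Lambda.$$
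For large $K$ this contradicts the lower bound. ∎
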